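\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\bbr}{\mathbb R}
\newcommand{\bbe}{\mathbb E}
\newcommand{\bbp}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\allowdisplaybreaks

\title[Cucker-Smale flocking under strong noise]{Unconditional flocking of the Cucker-Smale ensemble under arbitrarily strong communication noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H10, 35Q92, 35R60}
\keywords{Cucker-Smale model, flocking, random communication, multiplicative noise, virial identity}

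\begin{document}

\begin{abstract}
We study the Cucker-Smale (C-S) ensemble whose communication links are perturbed by multiplicative It\^o noise. The mean weight decays like $|x|^{-\beta}$ with $0<\beta\le1$, the noise on a link of length $|x|$ has amplitude at most $\sigma(1+|x|^2)^{-\gamma/2}$, and the correlations between links are arbitrary. We prove that if $2\gamma>\beta$, then every finite ensemble flocks almost surely, in every dimension, from every initial configuration, and for every noise strength $\sigma$. At $\beta=1$ we assume that the two ends of a link receive opposite perturbations. The velocities also converge in every $L^p(\Omega)$. Neither $\beta\le1$ nor $2\gamma>\beta$ can be relaxed. For the stochastic kinetic C-S equation we prove velocity alignment without a positive lower bound on the weight, for every noise strength in one dimension and below an explicit threshold in all dimensions.
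\end{abstract}

\maketitle

\section{Introduction}
Birds in a flock and vehicles in a formation reach a common velocity, although the signals they exchange weaken with distance and are unreliable. The first of these two features is described by the Cucker-Smale (C-S) model \cite{C-S}:
\begin{equation}\label{A-1}
dx^i=v^idt,\qquad dv^i=\frac1N\sum_{j=1}^N\phi(x^i-x^j)(v^j-v^i)dt,\qquad 1\le i\le N.
\end{equation}
A solution \emph{flocks} if the velocities converge to a common limit and the mutual distances stay bounded. For $\phi(x)=(1+|x|^2)^{-\beta/2}$, all solutions flock if and only if $\beta\le1$; see \cite{C-S,H-T,H-L}, and \cite{C-F-R-T} for the kinetic equation.

The second feature is modeled by adding white noise to the weight $\phi$. Most known results concern a noise $\sigma\dot W_t$ which is the same on all links \cite{A-H,T-L-Y,C-S2,H-Z}. Such a noise multiplies all relative velocities by one scalar factor. In It\^o's sense this factor helps pathwise flocking \cite{A-H}, whereas the mean-square behavior undergoes a phase transition as $\sigma$ grows \cite{C-S2,T-L-Y}. Ha, Jung and R\"ockner \cite{H-J-R} constructed strong solutions of the corresponding kinetic Stratonovich equation and proved alignment when $\inf\phi>\sigma^2$. They explained why the lower bound on $\phi$ is hard to remove, and they left other random perturbations as an open direction.

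Less is known when the noise depends on the link. Cattiaux, Delebecque and P\'ed\`eches \cite{C-D-P} gave criteria for weights bounded from below, together with results on flocking with positive probability. Rosello \cite{Ro} considered the perturbation $\phi+\sum_\alpha\psi_\alpha\circ\dot W^\alpha$ and obtained alignment when $\inf\phi>4\sum_\alpha\|\psi_\alpha\|_\infty^2$. Erban, Haskovec and Sun \cite{E-H-S} let each agent perceive its alignment force with an independent error, and assumed a uniform spectral gap. Recently Ha, Wang, Wu and Zeng \cite{H-W-W-Z} removed the gap assumption in that model for $\beta<1$ and sufficiently small noise. In these unconditional results the noise is small enough for a velocity moment to be dissipated. This leads to two questions:
\begin{itemize}
\item (Strong noise): Can a sufficiently strong noise on the links destroy flocking for a decaying, non-integrable weight?

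\vspace{0.1cm}

\item (Infinite ensembles): Does the stochastic kinetic equation align without a positive lower bound on the weight?
\end{itemize}

Our main result, Theorem \ref{T2.1}, answers the first question. If the variance of the noise on a link decays at a faster power rate than the weight, then the ensemble flocks whatever the noise strength. This covers the natural case of a noise proportional to the weight. If the variance does not decay faster, then a strong noise can prevent alignment. Theorem \ref{T2.2} answers the second question for every noise strength on the line, and below an explicit threshold in higher dimensions.

The main difficulty is that a strong noise really is destabilizing. A compact flock can gain energy at an exponential rate along almost every path (see Proposition \ref{P2.1}), so the energy is not dissipated. We show instead that the total energy which the noise can ever inject is finite. By the virial identity, a group which keeps gaining energy must spread out. It then splits into distant subgroups, and we argue by induction on the number of particles. The forces between distant subgroups are weak, but they are linear in the velocities and act for an unlimited time, so the quadratic dissipation does not bound them. We control them by means of the electrical currents of the communication network.

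Several ingredients have precedents. Correctors of the form $x\cdot v$ were used for deterministic alignment in \cite{D-S}. The corrector built from the inverse of the friction matrix is familiar from small-mass limits \cite{H-M-V-W}, and cluster decompositions on separated scales come from $N$-body scattering theory \cite{Gr}. In the kinetic part we use the one-dimensional first integral of \cite{H-K-P-Z} and a form of the effective region argument of \cite{H-W}.

The paper is arranged as follows. Section \ref{sec:2} introduces the models and states the results. Section \ref{sec:3} derives estimates for a class of forced systems which is stable under passage to distant subgroups. Section \ref{sec:4} carries out the induction, Section \ref{sec:5} treats the kinetic equation, and Section \ref{sec:6} lists what remains open. The appendices contain the network estimate and the examples.

\vspace{0.3cm}

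\noindent{\bf Gallery of notation.} We write $\jb z=(1+|z|^2)^{1/2}$. For $y=(y^1,\dots,y^n)\in(\bbr^d)^n$ we set $y^{ij}=y^i-y^j$. For a set $S$ of indices, $y^S$ is the restriction of $y$ to $S$ minus its mean over $S$, and $\Pi y=y^{\{1,\dots,n\}}$. Euclidean and $\ell^2$ norms are denoted by $|\cdot|$, and the norm of $L^p(\Omega)$ by $\|\cdot\|_p$. For a continuous local martingale $M$, $[M]$ is its quadratic variation and $M^*_t=\sup_{s\le t}|M_s|$. BDG stands for the Burkholder-Davis-Gundy inequality.

\section{Preliminaries}\label{sec:2}

\subsection{The particle and kinetic models}
Let $W=(W^\alpha)_{\alpha\ge1}$ be independent Brownian motions on a filtered probability space satisfying the usual conditions. We consider the It\^o system
\begin{equation}\label{B-1}
dx^i=v^idt,\qquad dv^i=\frac1N\sum_{j=1}^N\phi(x^{ij})v^{ji}dt+\frac1N\sum_{j=1}^Ng^{ij}_tdW_t,
\end{equation}
where the $g^{ij}$ are progressively measurable processes with values in $\ell^2(\mathbb N;\bbr^d)$ such that
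\begin{equation}\label{B-2}
|g^{ij}_t|\le q(x^{ij}_t)\,|v^{ij}_t|.
\end{equation}
The function $q$ is the amplitude of the noise. We call the noise \emph{reciprocal} if $g^{ij}=-g^{ji}$, in which case momentum is conserved. We assume no independence, nondegeneracy or Markov property. The main examples are the following.
\begin{itemize}
\item (Random field): $\phi$ is replaced by $\phi+\sum_\alpha\psi_\alpha\dot W^\alpha$, where the $\psi_\alpha$ are even and $\sum_\alpha\psi_\alpha^2\le q^2$. This noise is reciprocal.
\item (Independent links): $g^{ij}dW=q(x^{ij})v^{ji}dW^{ij}$, where $W^{ji}$ is either equal to $W^{ij}$ or independent of it.
\item (Perception errors \cite{E-H-S,H-W-W-Z}): $g^{ij}dW=\sigma_i\phi(x^{ij})\operatorname{Diag}(v^{ji})dB^i$ with independent $d$-dimensional Brownian motions $B^i$. Here $q$ is a multiple of $\phi$.
\end{itemize}
With bounded Lipschitz kernels, the coefficients in these examples are locally Lipschitz with linear growth, so there is a unique global strong solution.

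We describe infinite ensembles by their characteristics. Let $(\mathbb A,\mu)$ be a probability space of labels $a$. A prime denotes evaluation at a second label $a'$. A \emph{Lagrangian solution} is a jointly measurable family of continuous adapted processes $(X_t(a),V_t(a))$, with deterministic initial values in $L^2(\mu)$ and $\bbe\int_0^T\!\int|V_t|^2d\mu\,dt<\infty$ for all $T$, such that
\begin{equation}\label{B-3}
dX=Vdt,\qquad dV=\int\phi(X-X')(V'-V)d\mu'\,dt+g(a)\,dW.
\end{equation}
Here $g(a)=\int g(a,a')d\mu'$, where $g(a,a')=-g(a',a)$ is progressively measurable and $|g(a,a')|\le q(X-X')|V-V'|$. We set $f_t=(X_t,V_t)_\#\mu$. The mean velocity $v_c$ is conserved. The uniform measure on $N$ labels gives back \eqref{B-1} with a reciprocal noise.

For the random field, $f$ is a weak solution of the stochastic kinetic C-S equation
\[
df+\big(v\cdot\nabla_xf+\nabla_v\cdot(F_\phi f)\big)dt+\sum_\alpha\nabla_v\cdot(F_{\psi_\alpha}f)dW^\alpha=\frac12\sum_\alpha\nabla_v^2:(F_{\psi_\alpha}\otimes F_{\psi_\alpha}f)dt,
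\]
where $F_\psi(x,v)=\int\psi(x-x_*)(v_*-v)f(dx_*,dv_*)$. The \emph{Stratonovich model} of \cite{Ro} is obtained by adding to \eqref{B-3} the drift
\[
\frac12\sum_\alpha L_\alpha^2V,\qquad L_\alpha V:=\int\psi_\alpha(X-X')(V-V')d\mu'.
\]
For a single constant kernel $\psi_1=\sigma$, it is the model of \cite{C-S2,H-J-R}.

\subsection{Presentation of main results}
For the particle system we use the following framework $(\mathcal F)$.
\begin{itemize}
\item $(\mathcal F1)$: $\phi\in\mathcal C^2(\bbr^d)$ is radial, and for some $\beta\in(0,1]$ and $c_0,C_0>0$,
\[ \phi(x)\ge c_0\jb x^{-\beta},\qquad|\nabla^k\phi(x)|\le C_0\jb x^{-\beta-k},\quad k=0,1,2. \]
\item $(\mathcal F2)$: $q(x)=\sigma\jb x^{-\gamma}$, where $2\gamma>\beta$ and $\sigma\ge0$ is arbitrary.
\item $(\mathcal F3)$: If $\beta=1$, the noise is reciprocal.
\end{itemize}
We measure distances by the unbounded function $\Theta(x):=\int_1^{\jb x}s^{-\beta}ds$.

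\begin{theorem}\label{T2.1}
Let $N\ge2$ and $d\ge1$, and suppose that $(\mathcal F)$ holds. For every solution of \eqref{B-1}-\eqref{B-2} with deterministic initial data, there are random vectors $v_\infty$ and $x^{ij}_\infty$ such that
\[ \lim_{t\to\infty}v^i_t=v_\infty,\qquad\lim_{t\to\infty}x^{ij}_t=x^{ij}_\infty\qquad\mbox{a.s., for all }i,j. \]
Moreover, for every $p\in[1,\infty)$ we have $v^i_t\to v_\infty$ in $L^p(\Omega)$ and
\begin{equation}\label{B-4}
\Big\|\sup_{t\ge0}|v^{ij}_t|^2\Big\|_p+\Big\|\sup_{t\ge0}|\Theta(x^{ij}_t)-\Theta(x^{ij}_0)|\Big\|_p\le C(1+|\Pi v_0|^2),
\end{equation}
where $C$ depends only on $p,N,d,\phi,q$. In particular, if $\beta<1$, the largest diameter ever reached by the ensemble has finite moments of all orders.
\end{theorem}

The proof occupies Sections \ref{sec:3} and \ref{sec:4}. The next proposition, proved in Appendix \ref{app:B}, shows that both conditions on the exponents are needed. It also shows that a strong noise forces the flock to expand before it can align.

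\begin{proposition}\label{P2.1}
Let $\phi=\jb x^{-\beta}$ and $q=\sigma\jb x^{-\gamma}$ with $\beta,\gamma\ge0$.
\begin{enumerate}
\item If $\beta>1$, there are solutions with $g=0$ which do not flock.
\item If $2\gamma\le\beta$ and $\sigma^2\ge N$, there is a reciprocal noise for which $\bbe|\Pi v_t|^2$ is nondecreasing along every solution. If $d\ge2$, there is one for which $|\Pi v_t|$ is nondecreasing almost surely.
\item Let $d=1$, $N\ge5$, $\ell>0$ and $\sigma\ge4N\jb\ell^\gamma$. There is a reciprocal noise such that, if $\Pi v_0\ne0$, then $|\Pi v_t|$ grows exponentially almost surely on the event that the diameter is eventually at most $\ell$. Hence, under $(\mathcal F)$, the final diameter is almost surely at least $\ell$.
\end{enumerate}
\end{proposition}

Our second result is independent of the number of particles. It is proved in Section \ref{sec:5}.

\begin{theorem}\label{T2.2}
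Let $\phi$ be even and continuous with $c_0\jb x^{-1}\le\phi\le C_0$, and let $q$ be even and bounded. Consider a Lagrangian solution in one of the following cases:
\begin{enumerate}
\item[(a)] the It\^o model \eqref{B-3}, with $d=1$ and $q(x)^2/\phi(x)\to0$ as $|x|\to\infty$;
\item[(b)] the It\^o model \eqref{B-3}, with $d\ge1$ and $\sup q^2/\phi<2$;
\item[(c)] the Stratonovich model, with $d\ge1$ and $\sup q^2/\phi<1$.
\end{enumerate}
Then
\[ \int|v-v_c|^2f_t(dx,dv)\to0\quad\mbox{a.s. and in }L^1(\Omega). \]
In case {\rm(a)} the flock also stays together: with $\Phi(z)=\int_0^z\phi$ and $C=C(\phi,q)$,
\begin{equation}\label{B-5}
\bbe\sup_{t\ge0}\Big(\inf_{c\in\bbr}\int\Phi(|x-c|)f_t(dx,dv)\Big)^2\le C\Big(1+\int(|x|^2+|v|^2)f_0(dx,dv)\Big).
\end{equation}
\end{theorem}

\begin{remark}
1. For the model of \cite{H-W-W-Z} with no delay and fixed $N$, Theorem \ref{T2.1} gives almost sure and mean-square flocking in their range $0<\beta<1$ with no restriction on the noise intensities. Their result for small noise also allows a delay, gives a rate and is uniform in $N$; ours does not.

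\noindent 2. For $q\equiv\sigma$, condition (c) is the condition $\inf\phi>\sigma^2$ of \cite{H-J-R}. Thus the lower bound there is the special case of a pointwise comparison between variance and weight which makes sense for decaying $\phi$.

\noindent 3. Theorem \ref{T2.2} applies to every Lagrangian solution, including all empirical measures. We do not construct solutions for general $f_0$.
\end{remark}

\section{A priori estimates for forced systems}\label{sec:3}
In this section and the next we assume $(\mathcal F)$. We absorb the factor $1/N$ into $\phi$, $q$ and $g$. Since decreasing $\gamma$ weakens \eqref{B-2}, we may assume $\gamma\le1$. For $2\le n\le N$, let $\mathbb H_n=\{y\in(\bbr^d)^n:\sum_iy^i=0\}$. For $x,v\in\mathbb H_n$ we set
\[
\phi_{ij}=\phi(x^{ij}),\quad(Ly)^i=\sum_j\phi_{ij}y^{ij},\quad D=v\cdot Lv=\sum_{i<j}\phi_{ij}|v^{ij}|^2,\quad Q=\sum_{i<j}q(x^{ij})^2|v^{ij}|^2.
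\]
The operator $L=L(x)$ is invertible on $\mathbb H_n$. We shall use repeatedly that
\begin{equation}\label{C-1}
Q\le CD\le C|v|^2,\qquad\jb{x^{ij}}^{-1}\le C\phi_{ij},\qquad|v^S|^2\le C(r)D\ \mbox{ if }|x^S|\le r.
\end{equation}

A distant subgroup does not solve \eqref{B-1} by itself. We therefore enlarge the class of systems.

\begin{definition}\label{D3.1}
A \emph{forced $n$-system of level $\nu\ge0$} consists of a bounded stopping time $\tau$ and a continuous adapted process $(x,v)$ in $\mathbb H_n^2$, where $v_0$ has moments of all orders, such that on $[0,\tau]$
\[ dx=v\,dt,\qquad dv=(-Lv+F)\,dt+(\Pi g+h)\,dW. \]
Here $g^i=\sum_{j\le n}g^{ij}$ satisfies \eqref{B-2} and $(\mathcal F3)$. The perturbations $F,h$ are progressively measurable and centered, and
\[ F\,dt=dH+b\,dt+\zeta\,dW \]
for a continuous semimartingale $H$ and progressively measurable $b,\zeta$, all centered, such that almost surely
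\begin{equation}\label{C-2}
\sup_{t\le\tau}\jb{x_t}|H_t|+\int_0^\tau e_t\,dt\le\nu,\qquad e:=|v|(|F|+|H|)+\jb x|b|+\jb x^2(|h|^2+|\zeta|^2).
\end{equation}
For such a system we set $\cD_t=\int_0^tD\,ds$ and $Z=\cD_\tau+\sup_{t\le\tau}|v_t|^2$.
\end{definition}

Note that $\int|F|dt$ is not assumed to be bounded. If $(x,v)$ solves \eqref{B-1}, then $(\Pi x,\Pi v)$ is a forced $N$-system of level $0$ on every interval $[0,T]$. From now on, constants may depend on $N,d,\phi,q,\nu$ and the indicated parameters. They never depend on the particular system, on $\tau$ or on the probability space.

It\^o's formula gives the energy identity
\begin{equation}\label{C-3}
d|v|^2+2D\,dt=\big(2v\cdot F+|\Pi g+h|^2\big)dt+2v\cdot(\Pi g+h)\,dW,
\end{equation}
in which $|v\cdot F|+|\Pi g+h|^2\le C(Q+e)$. Since $\tau$ is bounded, BDG and Gr\"onwall's lemma show that $Z$ has finite moments of all orders.

The class is stable under \emph{restarting}. Namely, let $s\le s'\le\tau$ be stopping times and let $E\in\mathcal F_s$ have positive probability. Under $\bbp(\cdot\,|E)$, the process on $[s,s']$, shifted to start at time zero, is a forced system of the same level. Thus all the estimates below hold conditionally after any stopping time.

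\subsection{Currents and line integrals}
Regard $\phi_{ij}$ as the conductance of the link $ij$. A source $y\in\mathbb H_n$ produces on this link the current
\[ T^{ij}y:=\phi_{ij}(L^{-1}y)^{ij}. \]

\begin{lemma}\label{L3.1}
Uniformly in $x$,
\[ |T^{ij}y|\le C|y|,\qquad|T^{ij}y|\le C\phi_{ij}^{-1/2}(y\cdot Ly)^{1/2}. \]
\end{lemma}
\begin{proof}
The proof is given in Appendix \ref{app:A}.
\end{proof}

The next lemma bounds integrals which are linear in the velocities by the dissipation.

\begin{lemma}\label{L3.2}
For each link $ij$ of a forced system there is a continuous semimartingale $G^{ij}$ with
\begin{equation}\label{C-4}
|G^{ij}|\le C\big(\min\{1,(D/\phi_{ij})^{1/2}\}+|H|\big)
\end{equation}
and with the following property. Let $a$ be an adapted, absolutely continuous, scalar or row-vector valued process such that $|a|\le\kappa$ and $|\dot a|\le\kappa(\phi_{ij}D)^{1/2}$ on $[0,\tau]$, for a constant $\kappa$. Then
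\[ a\,\phi_{ij}v^{ij}dt=d(aG^{ij})+\tilde b\,dt+\tilde\zeta\,dW,\qquad|\tilde b|\le C\kappa(D+e),\quad|\tilde\zeta|^2\le C\kappa^2(D+e). \]
\end{lemma}
\begin{proof}
Write $T=T^{ij}$. Along the motion, for fixed $y$,
\[ \dot Ty=\frac{\dot\phi_{ij}}{\phi_{ij}}Ty-T(\dot LL^{-1}y),\qquad(\dot LL^{-1}y)^k=\sum_l\frac{\dot\phi_{kl}}{\phi_{kl}}T^{kl}y. \]
Hence $|\dot Ty|\le C\sum_{k,l}\jb{x^{kl}}^{-1}|v^{kl}||T^{kl}y|$. Lemma \ref{L3.1} and \eqref{C-1} give
\[ |\dot Ty|\le C|v||y|,\qquad|\dot Tv|\le C\sum_{k,l}\jb{x^{kl}}^{-1}\phi_{kl}^{-1}D\le CD. \]
Thus $J:=Tv$ satisfies
\[ dJ=(-\phi_{ij}v^{ij}+TF)dt+O(D)dt+T(\Pi g+h)dW. \]

Let $\vartheta\in\mathcal C_c^\infty(\bbr^d;\bbr^d)$ be the identity on the unit ball. If $|J|\ge1$, then Lemma \ref{L3.1} yields $\phi_{ij}\le CD$ and $|v|\ge c$. In that case
\[ \phi_{ij}|v^{ij}|\le(\phi_{ij}D)^{1/2}\le CD,\qquad|TF|\le C|v||F|\le Ce. \]
It follows from It\^o's formula that
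\[ d\vartheta(J)=(-\phi_{ij}v^{ij}+TF)dt+O(D+e)dt+O\big((D+e)^{1/2}\big)dW. \]
Moreover, $TF\,dt=d(TH)+(Tb-\dot TH)dt+T\zeta\,dW$, and $|Tb-\dot TH|+|T\zeta|^2\le Ce$. Therefore $G^{ij}:=TH-\vartheta(J)$ satisfies \eqref{C-4} and the assertion for $a=1$.

For general $a$ we integrate by parts. The additional term is bounded by
\[ |\dot a||G^{ij}|\le C\kappa(D+|v||H|)\le C\kappa(D+e). \qedhere \]
\end{proof}

\begin{corollary}\label{C3.1}
For $p\ge1$, we have $\big\|\sup_{t\le\tau}|\Theta(x^{ij}_t)-\Theta(x^{ij}_0)|\big\|_p\le C_p(1+\|\cD_\tau\|_p)$.
\end{corollary}
\begin{proof}
We have $d\Theta(x^{ij})=a\cdot\phi_{ij}v^{ij}dt$ with $a=(\nabla\Theta/\phi)(x^{ij})$. By $(\mathcal F1)$ and \eqref{C-1}, $|a|\le C$ and $|\dot a|\le C|v^{ij}|/\jb{x^{ij}}\le C(\phi_{ij}D)^{1/2}$. Now use Lemma \ref{L3.2}, \eqref{C-2} and BDG.
\end{proof}

\subsection{Distant subgroups and fast pairs}
For a proper subset $S\subset\{1,\dots,n\}$ with at least two elements, let
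\[ \delta_S(x):=\min\{|x^{kl}|:k\in S,\ l\notin S\}. \]

\begin{lemma}\label{L3.3}
For all $r',\Lambda\ge1$ there is $R'$ with the following property. Suppose that a forced $n$-system of level $\nu$ satisfies $\cD_\tau\le\Lambda$, and that $|x^S|\le r'$ and $\delta_S(x)\ge R'$ on $[0,\tau]$. Then $(x^S,v^S)$ is a forced $|S|$-system of level $2\nu+2$.
\end{lemma}
\begin{proof}
The perturbation of $(x^S,v^S)$ is the sum of $(F^S,h^S)$ and the far field
\[ F_{\rm far}=-\Big(\sum_{l\notin S}\phi_{kl}v^{kl}\Big)^S,\qquad h_{\rm far}=\Big(\sum_{l\notin S}g^{kl}\Big)^S. \]
The first part satisfies \eqref{C-2} with the bound $\nu$. It suffices to obtain the bound $1$ for the far field. Let $R'\ge4r'$, and let $C'$ denote constants which may depend on $r'$. By $(\mathcal F2)$,
\[ |h_{\rm far}|^2\le C(R')^{\beta-2\gamma}D. \]

Fix $i\in S$. For $k\in S$ and $l\notin S$ we write
\[ \phi_{kl}v^{kl}=a_1\phi_{kl}v^{kl}+a_2\phi_{ki}v^{ki}+\phi_{il}v^{il},\qquad a_1=1-\frac{\phi_{il}}{\phi_{kl}},\quad a_2=\frac{\phi_{il}}{\phi_{ki}}. \]
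The last term does not depend on $k$, so it disappears after centering. Set $\rho=\jb{x^{il}}\ge R'$. We use $|\nabla^m\log\phi(z)|\le C\jb z^{-m}$ for $m=1,2$, together with \eqref{C-1}, to get
\begin{align*}
&|a_1|\le C'\rho^{-1},&&|\dot a_1|\le C'\big(\rho^{-1}|v^S|+\rho^{-2}|v^{kl}|\big)\le C'\rho^{-1/2}(\phi_{kl}D)^{1/2},\\
&|a_2|\le C'\rho^{-\beta},&&|\dot a_2|\le C'\rho^{-\beta}\big(|v^S|+\rho^{-1}|v^{il}|\big)\le C'\rho^{-\beta}(\phi_{ki}D)^{1/2}.
\end{align*}
Thus Lemma \ref{L3.2} applies to each term with $\kappa=C'(R')^{-\min\{\beta,1/2\}}$. Summing, we obtain $F_{\rm far}dt=dH_{\rm far}+b_{\rm far}dt+\zeta_{\rm far}dW$, where
\[ |b_{\rm far}|\le C\kappa(D+e),\qquad|\zeta_{\rm far}|^2\le C\kappa^2(D+e),\qquad|H_{\rm far}|\le C\kappa. \]
Since $|a_1|\phi_{kl}^{-1/2}\le C'\rho^{-1/2}$, the bound \eqref{C-4} also gives
\[ |F_{\rm far}|+|H_{\rm far}|\le C'\kappa(D^{1/2}+|H|). \]
Finally, $|v^S|\le\min\{C'D^{1/2},|v|\}$ and $\int_0^\tau(D+e)dt\le\Lambda+\nu$. Hence the left-hand side of \eqref{C-2} for the far field has a deterministic bound which tends to zero as $R'\to\infty$.
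\end{proof}

\begin{lemma}\label{L3.4}
For all $r,\e>0$ there are $m$ and $C$ such that every forced system satisfies
\[ \bbe\int_0^\tau\one_{\{|x^{ij}|\le r,\ |v^{ij}|\ge m\}}|v^{ij}|^2dt\le C+\e\,\bbe Z. \]
\end{lemma}
\begin{proof}
Write $\phi(z)=\bar\phi(|z|)$. Since $\int^\infty\bar\phi=\infty$, there is a $\mathcal C^1$ function $\alpha:[0,\infty)\to[0,2r]$, vanishing beyond some $r_1$, such that $\alpha(s)=s$ on $[0,r]$ and $\alpha'\ge-\e\bar\phi$. The field $A(z)=\alpha(|z|)z/|z|$ has a symmetric Jacobian with eigenvalues $\alpha'$ and $\alpha/|z|$. Therefore
\[ u\cdot\nabla A(z)u\ge\big(\one_{\{|z|\le r\}}-\e\phi(z)\big)|u|^2. \]
Let $\chi$ be smooth with values in $[0,1]$, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. For $m\ge1$ set $\Upsilon(u)=\chi(|u|/m)u$, so that $|\nabla\Upsilon|\le C$ and $|\nabla^2\Upsilon|\le C/m$.

We apply It\^o's formula to $A(x^{ij})\cdot\Upsilon(v^{ij})$. The drift coming from $dx^{ij}$ is at least
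\[ \one_{\{|x^{ij}|\le r,\ |v^{ij}|\ge m\}}|v^{ij}|^2-\e D. \]
The remaining drift vanishes unless $|x^{ij}|\le r_1$ and $|v^{ij}|\ge m/2$. There we have $D\ge c(r_1)m^2$ and $|v|\ge c$, so this drift is bounded in absolute value by
\[ Cr\Big(D^{1/2}+|F|+\frac{D+e}{m}\Big)\le\frac{C(r,r_1)}{m}D+Cre. \]
We choose $m$ so that the first term is at most $\e D$, and take expectations. The boundary terms are at most $Cr\sup_{t\le\tau}|v_t|\le C+\e Z$. This proves the lemma with $3\e$ in place of $\e$.
\end{proof}

\subsection{Higher moments}
We use Garsia's lemma \cite[Chapter VI, Theorem 99]{D-M} in the following form. Let $I$ be a continuous adapted increasing process with $I_0=0$, and let $\xi\ge0$ be a random variable. If $\bbe[I_\infty-I_s|\mathcal F_s]\le\bbe[\xi|\mathcal F_s]$ for all stopping times $s$, then $\|I_\infty\|_p\le p\|\xi\|_p$ for $p\ge1$.

\begin{lemma}\label{L3.5}
For each $p\ge1$ there is $\e_p>0$ with the following property. Let $\Gamma\subset\mathbb H_n^2$ be a Borel set, and suppose that all forced $n$-systems of level $\nu$ satisfy
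\[ \bbe\int_0^\tau\one_{\Gamma^c}(x,v)\,Q\,dt\le C_1+\e_p\bbe Z. \]
Then they also satisfy
\[ \|Z\|_p\le C_p\Big(1+C_1+\big\||v_0|^2\big\|_p+\Big\|\int_0^\tau\one_\Gamma(x,v)\,Q\,dt\Big\|_p\Big). \]
\end{lemma}
\begin{proof}
The martingale in \eqref{C-3} has quadratic variation at most $CZ\int_0^\tau(Q+e)dt$. By BDG and Young's inequality,
\[ \|Z\|_p\le C_p'\Big(1+\big\||v_0|^2\big\|_p+\Big\|\int_0^\tau Q\,dt\Big\|_p\Big). \]
By restarting, Garsia's lemma applies to $I_t=\int_0^{t\wedge\tau}\one_{\Gamma^c}Q\,ds$ with $\xi=C_1+\e_pZ$. We take $\e_p=(2pC_p')^{-1}$ and use $\|Z\|_p<\infty$.
\end{proof}

\section{Flocking under arbitrarily strong noise}\label{sec:4}
In this section we bound the total dissipation and deduce Theorem \ref{T2.1}.

\subsection{Induction on the number of particles}

\begin{proposition}\label{P4.1}
For $2\le n\le N$, $\nu\ge0$ and $p\ge1$, there is $C$ such that every forced $n$-system of level $\nu$ satisfies
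\[ \|Z\|_p\le C\big(1+\big\||v_0|^2\big\|_p\big). \]
\end{proposition}
\begin{proof}
Fix $n$ and $\nu$. We assume the assertion for all smaller numbers of particles and all levels. For $n=2$ this assumption is empty, and so is Step A. We set
\begin{align*}
\cK(r,m)&=\{(x,v):|x|\le r,\ |v|\le m\},\\
\cK_S(r,m,R)&=\{(x,v):|x^S|\le r,\ |v^S|\le m,\ \delta_S(x)\ge R\}.
\end{align*}

\noindent$\bullet$ (Step A: Distant subgroups). We claim that for every proper subset $S$ with $|S|\ge2$ and all $r,m,\e>0$, there are $R$ and $C$ such that
\begin{equation}\label{D-1}
\bbe\int_0^\tau\one_{\cK_S(r,m,R)}|v^S|^2dt\le C+\e\,\bbe\cD_\tau.
\end{equation}

Fix $\Lambda\ge1$ and set $\tau_\Lambda=\tau\wedge\inf\{t:\cD_t\ge\Lambda\}$. Suppose first that the system starts in $\cK_S(r,m,R)$. By Corollary \ref{C3.1} and Markov's inequality, there are $\Delta=\Delta(\Lambda)$ and an event $E$ with $\bbp(E^c)\le1/\Lambda$ on which no $\Theta(x^{kl})$ changes by more than $\Delta$ up to time $\tau_\Lambda$.

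Since $\Theta$ is increasing in $|x|$ and unbounded, we can make three successive choices. We choose $r'>r$ so that $|x^S|<r'$ on $[0,\tau_\Lambda]$ on the event $E$. We take $R'=R'(r',\Lambda)$ from Lemma \ref{L3.3}. Then we choose $R>R'$ so that $\delta_S>R'$ on $[0,\tau_\Lambda]$ on the event $E$. Let
\[ \tau'=\tau_\Lambda\wedge\inf\{t:|x^S_t|\ge r'\mbox{ or }\delta_S(x_t)\le R'\}. \]
Up to $\tau'$, the subgroup is a forced system of level $2\nu+2$ with $|v_0^S|\le m$. By the induction hypothesis, the expectation of its own dissipation up to $\tau'$ is at most $C(m)$, independently of $\Lambda$. We have $\tau'=\tau_\Lambda$ on $E$, and on $E^c$ we use \eqref{C-1} and $\cD_{\tau_\Lambda}\le\Lambda$. This gives
\begin{equation}\label{D-2}
\bbe\int_0^{\tau_\Lambda}\one_{\{|x^S|\le r\}}|v^S|^2dt\le C(r)C(m)+C(r)\Lambda\,\bbp(E^c)\le C_*,
\end{equation}
where $C_*=C_*(r,m)\ge1$ does not depend on $\Lambda$.

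For a general system we form successive cycles. A cycle begins at the first time, after the end of the previous one, at which the state belongs to $\cK_S(r,m,R)$. It ends when $\cD$ has increased by $\Lambda$, or at $\tau$. At most $1+\cD_\tau/\Lambda$ cycles begin before $\tau$. By restarting and \eqref{D-2}, the left-hand side of \eqref{D-1} is at most $C_*(1+\bbe\cD_\tau/\Lambda)$. The choice $\Lambda=\max\{1,C_*/\e\}$ proves the claim.

\vspace{0.2cm}

\noindent$\bullet$ (Step B: Reduction to a compact set). We claim that for every $\e>0$ there are $r,m,C$ such that
\begin{equation}\label{D-3}
\bbe\int_0^\tau\one_{\cK(r,m)^c}\,Q\,dt\le C+\e\,\bbe Z.
\end{equation}

By $(\mathcal F2)$ there is $\ell_0$ such that $q^2\le\e\phi$ for $|z|\ge\ell_0$. Links longer than $\ell_0$ thus contribute at most $\e D$ to $Q$. For $k=0,\dots,n-2$ we define further scales recursively:
\begin{itemize}
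\item[$\diamond$] $m_k$ is given by Lemma \ref{L3.4} for the radius $n\ell_k$;
\item[$\diamond$] $\ell_{k+1}\ge\ell_k$ is so large that \eqref{D-1} holds for $\cK_S(n^2\ell_k,nm_k,\ell_{k+1})$ and all proper $S$.
\end{itemize}
We set $r=n^2\max_k\ell_k$ and $m=n\max_km_k$.

Consider a state outside $\cK(r,m)$ and a link with $|x^{ij}|\le\ell_0$. Let $S_k$ be the connected component of $i$ in the graph of links of length at most $\ell_k$. Since $\{i,j\}\subset S_0\subset\dots\subset S_{n-1}$, we have $S_k=S_{k+1}=:S$ for some $k\le n-2$. The diameter of $S$ is at most $n\ell_k$, and every link leaving $S$ is longer than $\ell_{k+1}$.

If the largest relative speed within $S$ is at least $m_k$, then $|v^{ij}|^2$ is bounded by the integrand of Lemma \ref{L3.4} for the fastest pair. Otherwise $|x^S|\le n^2\ell_k$ and $|v^S|\le nm_k$. Then $S$ is proper, because the state is outside $\cK(r,m)$, and $|v^{ij}|^2\le2|v^S|^2$ is bounded by twice the integrand of \eqref{D-1}. The number of integrands involved depends only on $n$, and $q$ is bounded. This proves \eqref{D-3} after renaming $\e$.

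\vspace{0.2cm}

\noindent$\bullet$ (Step C: The virial estimate). We claim that for every $\cK=\cK(r,m)$,
\begin{equation}\label{D-4}
\bbe B_\tau\le C(r,m),\qquad B_t:=\int_0^t\one_\cK\,|v|^2ds.
\end{equation}
By restarting at the first entrance time, we may assume that the system starts in $\cK$. Then $\sup_{t\le\tau}(|x_t|+|v_t|)$ has finite moments of all orders. We set
\[ U(x)=\sum_{i<j}\int_0^{|x^{ij}|}s\bar\phi(s)ds,\qquad Y=U(x)+x\cdot v,\qquad A_t=\int_0^t|v|^2ds. \]
We have $dU=x\cdot Lv\,dt$, which cancels the alignment force in $d(x\cdot v)$. Also,
\[ x\cdot F\,dt=d(x\cdot H)+(x\cdot b-v\cdot H)dt+x\cdot\zeta\,dW. \]
Hence \eqref{C-2} gives, for $t\le\tau$,
\begin{equation}\label{D-5}
|Y_t-Y_0-A_t-M_t|\le2\nu,\qquad M_t:=\int_0^tx\cdot(g+h+\zeta)\,dW,
\end{equation}
and $M$ is a martingale up to $\tau$. Note that $|Y|\le C(r,m)$ on $\cK$.

\vspace{0.1cm}

\noindent$\diamond$ (The case $\beta<1$). Let $p=4/(1-\beta)$. Enlarging $\cK$ only increases $B$, so we may assume that \eqref{D-3} holds for $\cK$ with $\e=\e_p$. For integers $j\ge0$ set
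\[ t_j=\tau\wedge\inf\{t:B_t\ge j\},\qquad Y_j^*=\sup_{t_j\le t\le t_{j+1}}|Y_t|. \]
On $\{t_j<\tau\}$ the state at time $t_j$ lies in the closed set $\cK$, and $\int_{t_j}^{t_{j+1}}\one_\cK Q\,dt\le C$. We apply Lemma \ref{L3.5} with $\Gamma=\cK$, and then Corollary \ref{C3.1}, to the system restarted on $[t_j,t_{j+1}]$. They bound the conditional $p$-th moments of $\sup|v|^2$ and of $\sup\Theta(x^{kl})$ on this interval by a constant. Since
\[ |Y|^2\le C(|x|^4+|v|^4)\le C\Big(1+\max_{k,l}\Theta(x^{kl})^p+|v|^4\Big), \]
we obtain $\bbe[(Y_j^*)^2\one_{\{t_j<\tau\}}]\le C\,\bbp(t_j<\tau)$. The event $t_j<\tau$ implies $B_\tau\ge j$. Therefore
\[ \bbe|Y_\tau|^2\le C+\sum_{j\ge0}\bbe\big[(Y_j^*)^2\one_{\{t_j<\tau\}}\big]\le C(1+\bbe B_\tau). \]
Taking expectations in \eqref{D-5}, we find
\[ \bbe B_\tau\le\bbe A_\tau\le C+\bbe|Y_\tau|\le C(1+\bbe B_\tau)^{1/2}. \]
As $\bbe B_\tau$ is finite, \eqref{D-4} follows.

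\vspace{0.1cm}

\noindent$\diamond$ (The case $\beta=1$). Set $\theta=2-2\gamma\in[0,1)$ and $\rho_t=\max_{s\le t}|x_s|$. The noise is reciprocal, so $x\cdot g=\sum_{i<j}x^{ij}\cdot g^{ij}$. By \eqref{B-2} and \eqref{C-2},
\[ [M]_t\le C\big(1+\jb{\rho_t}^\theta A_t\big). \]
If $\rho_t>r$, let $s\in(0,t]$ be a time with $|x_s|=\rho_t$. Then $x_s\cdot v_s\ge0$, and so $Y_s\ge U(x_s)\ge c\rho_t-C$. It follows from \eqref{D-5} that in all cases
\[ \rho_t\le C(1+A_t+M_t^*). \]
For $a\ge1$ let $\tau_a=\tau\wedge\inf\{t:A_t\ge a\}$, and let $p=4/(1-\theta)$. BDG gives
\[ \|M^*_{\tau_a}\|_p\le Ca^{1/2}\big(a+\|M^*_{\tau_a}\|_p\big)^{\theta/2}. \]
The norm is finite, so $\|M^*_{\tau_a}\|_p\le Ca^{(1+\theta)/2}$, and hence $\bbp(M^*_{\tau_a}\ge a/8)\le Ca^{-2}$.

Let $A^\sharp=\sup\{A_t:t\le\tau,\ (x_t,v_t)\in\cK\}$, so that $B_\tau\le A^\sharp<\infty$. Whenever the state is in $\cK$, \eqref{D-5} gives $A_t\le C_2+M_t^*$. For $a\ge\max\{1,8C_2\}$, the event $a/4<A^\sharp\le a/2$ therefore implies $M^*_{\tau_a}\ge a/8$. Summing over dyadic $a$ yields $\bbe A^\sharp\le C$, which proves \eqref{D-4}.

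\vspace{0.2cm}

\noindent$\bullet$ (Step D: Conclusion). Since $Q\le C|v|^2$, the estimates \eqref{D-3} and \eqref{D-4} show that for every $\e>0$,
\[ \bbe\int_0^\tau Q\,dt\le C_\e+\e\,\bbe Z. \]
Lemma \ref{L3.5} with $\Gamma=\emptyset$ completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{T2.1}}
We write $(x,v)$ for the centered solution. We apply Proposition \ref{P4.1} and Corollary \ref{C3.1} with $n=N$, $\nu=0$ and $\tau=T$, and let $T\to\infty$. This gives \eqref{B-4} and $\cD_\infty\in L^p(\Omega)$ for all $p$. In particular, $\sup_t|x_t|<\infty$ almost surely.

In \eqref{C-3}, the drift is integrable on $[0,\infty)$ and the martingale has finite total quadratic variation. Hence $|v_t|^2$ converges almost surely. By \eqref{C-1} we have $\int_0^\infty|v|^2dt<\infty$, so the limit is zero. By \eqref{B-4} and dominated convergence, $v_t\to0$ in every $L^p(\Omega)$ as well. The mean velocity of the original solution is a martingale with quadratic variation at most $C\cD_\infty$. It therefore converges to some $v_\infty$ almost surely and in every $L^p(\Omega)$.

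Finally,
\[ d(x+L^{-1}v)=-L^{-1}\dot LL^{-1}v\,dt+L^{-1}\Pi g\,dW, \]
and $|\dot LL^{-1}v|\le CD$ by the proof of Lemma \ref{L3.2}. Along almost every path $L^{-1}$ stays bounded, because $x$ does. Thus $x+L^{-1}v$ converges almost surely, and so does $x$. \qed

\section{Alignment for the kinetic equation}\label{sec:5}
In this section we prove Theorem \ref{T2.2}. We may assume $v_c=0$. We write $\|\cdot\|$ for the norm of $L^2(\mu)$ and $\iint$ for integration against $\mu\otimes\mu$, and we set
\[ y=X-X',\quad u=V-V',\quad s=|g(a)-g(a')|,\quad D=\iint\phi(y)|u|^2,\quad\mathcal Q_t=\int_0^t\|g\|^2dt'. \]
By antisymmetry, $\int g(a)d\mu=0$. Hence $\iint s^2=2\|g\|^2$ and
\begin{equation}\label{E-1}
\|g\|^2=\frac12\iint g(a,a')\cdot(g(a)-g(a'))\le\frac12\iint q(y)|u|\,s.
\end{equation}
The Cauchy-Schwarz inequality then gives $\|g\|^2\le\frac12\iint q(y)^2|u|^2$. The energy identity is
\begin{equation}\label{E-2}
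d\|V\|^2+D\,dt=\lambda\|g\|^2dt+2\Big(\int V\cdot g\,d\mu\Big)dW,
\end{equation}
where $\lambda=1$ for the It\^o model and $\lambda=2$ for the Stratonovich model.

\begin{lemma}\label{L5.1}
In each of the cases {\rm(a)-(c)}, we have $\bbe\mathcal Q_\infty\le C(1+\|X_0\|^2+\|V_0\|^2)$ with $C=C(\phi,q)$.
\end{lemma}
\begin{proof}
In cases (b) and (c) we have $\lambda\|g\|^2\le\theta D$ for some $\theta<1$, so the bound follows from \eqref{E-2}. Consider case (a). Set
\[ I(a)=\int\Phi(X-X')d\mu',\qquad P=V+I,\qquad\pi=P-P'. \]
Then $dP=g\,dW$ and $|\pi-u|\le C_0|y|$. Fix $T$ and let $\Xi=1+\|X_0\|^2+\|V_0\|^2+\bbe\mathcal Q_T$, which is finite. We have
\[ \bbe\int_0^TD\,dt\le\Xi,\qquad\bbe\iint(|\pi_0|+|\pi_T|)\le C\Xi^{1/2}. \]
Let $r\ge1$ and $K\ge8C_0r$.

\vspace{0.1cm}

\noindent$\bullet$ (Slow pairs). The function $(K^2+\pi^2)^{1/2}$ is convex and $1$-Lipschitz, and its second derivative is at least $1/(3K)$ on $[-K,K]$. It\^o's formula gives
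\[ \bbe\int_0^T\!\!\iint\one_{\{|\pi|\le K\}}s^2dt\le CK\,\Xi^{1/2}. \]

\noindent$\bullet$ (Fast pairs). Let $\alpha$ be $\mathcal C^1$ and odd, with $\one_{[-r,r]}\le\alpha'\le\one_{[-2r,2r]}$. Let $\Upsilon(\pi)=\chi(|\pi|/K)\pi$, with $\chi$ as in Lemma \ref{L3.4}. Where $\alpha'(y)\Upsilon(\pi)\ne0$, we have $|\pi-u|\le|\pi|/2$ and hence $u\pi\ge\frac23u^2$. It\^o's formula for $\alpha(y)\Upsilon(\pi)$ gives
\[ \bbe\int_0^T\!\!\iint\one_{\{|y|\le r,\ |\pi|\ge K\}}u^2dt\le Cr\,\Xi^{1/2}+C\frac rK\,\Xi. \]

\noindent$\bullet$ (Conclusion). We split the last integral in \eqref{E-1} into the regions $\{|y|>r\}$, $\{|y|\le r,\ |\pi|\ge K\}$ and $\{|y|\le r,\ |\pi|<K\}$. With $\eta_r=\sup_{|z|\ge r}q^2/\phi$, the Cauchy-Schwarz inequality in each region yields
\[ \bbe\mathcal Q_T\le C\big(\eta_r^{1/2}+(r/K)^{1/2}\big)\Xi+C(r,K)\,\Xi^{3/4}. \]
Choosing first $r$ and then $K$ large, we get $\bbe\mathcal Q_T\le\frac12\Xi+C$. This gives the desired bound, uniformly in $T$.
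\end{proof}

\begin{proof}[Proof of Theorem \ref{T2.2}]
By Lemma \ref{L5.1}, \eqref{E-2} and BDG,
\begin{equation}\label{E-3}
\bbe\sup_t\|V_t\|^2+\bbe\int_0^\infty D\,dt\le C(1+\|X_0\|^2+\|V_0\|^2).
\end{equation}
Moreover, $\|V_t\|^2$ converges almost surely and in $L^1(\Omega)$. Let $\mathcal E=\lim_t\bbe\|V_t\|^2$. We must show that $\mathcal E=0$.

\vspace{0.1cm}

\noindent$\bullet$ (Uniform integrability). Let $G\ge0$ be smooth and convex with bounded Hessian, such that $G(v)=0$ for $|v|\le1$ and $G(v)\ge|v|^2$ for $|v|\ge2$. Set $G_K(v)=K^2G(v/K)$. By symmetry and convexity, the alignment force does not increase $\int G_K(V)d\mu$. Hence, for the It\^o model,
\[ \sup_t\bbe\int G_K(V_t)d\mu\le\int G_K(V_0)d\mu+C\,\bbe\int_0^\infty\!\!\int\one_{\{|V|\ge K\}}|g|^2d\mu\,dt. \]
For the Stratonovich model, the additional drift is
\[ \frac12\sum_\alpha\int L_\alpha\nabla G_K(V)\cdot L_\alpha V\,d\mu\le C\iint\one_{\{\max(|V|,|V'|)\ge K\}}\phi|u|^2\,K_0+\frac{C}{K_0}D \]
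for every $K_0\ge1$, by Young's inequality and the Lipschitz bound on $\nabla G_K$. We let $K\to\infty$, using dominated convergence, and then $K_0\to\infty$. In both models it follows that the family $\{|V_t|^2\}_{t\ge0}$ is uniformly integrable on $\Omega\times\mathbb A$.

\vspace{0.1cm}

\noindent$\bullet$ (Alignment). By \eqref{E-3}, $\bbe\iint|y_t|\le C(1+t)$. Thus the set $\{|y_t|>R(1+t)\}$ has $\bbp\otimes\mu\otimes\mu$-measure at most $C/R$. Suppose $\mathcal E>0$. Since $\iint|u|^2=2\|V\|^2$, uniform integrability provides $R\ge1$ such that for all large $t$,
\[ \bbe\iint\one_{\{|y_t|\le R(1+t)\}}|u_t|^2\ge\mathcal E,\qquad\mbox{and hence}\qquad\bbe D_t\ge\frac{c\,\mathcal E}{R(1+t)}. \]
This contradicts \eqref{E-3}. Therefore $\mathcal E=0$.

\vspace{0.1cm}

\noindent$\bullet$ (Cohesion in case (a)). Let $c$ be a median of $X_t$ and $\xi=\operatorname{sgn}(X_t-c)$. Then
\[ \|I\|\ge\int I\xi\,d\mu=\iint\one_{\{X>X'\}}\Phi(X-X')(\xi-\xi'). \]
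The integrand is nonnegative. Restricting it to $\{X>c\ge X'\}$ or to $\{X\ge c>X'\}$ shows that $\int\Phi(|X-c|)d\mu\le4\|I\|$. Finally $\|I\|\le\|P\|+\|V\|$, so \eqref{B-5} follows from Doob's inequality, Lemma \ref{L5.1} and \eqref{E-3}.
\end{proof}

\section{Conclusion}\label{sec:6}
We have shown that for finite C-S ensembles the effect of communication noise on flocking is decided by its decay with distance. If the variance decays at a faster power rate than the weight, then the flock expands until the noise can no longer feed it, and it aligns at every noise strength. Otherwise a strong noise can prevent alignment. Several questions remain open. The constants in Theorem \ref{T2.1} depend on $N$, and we do not know whether the kinetic equation aligns under arbitrarily strong noise when $d\ge2$. Our results for arbitrarily strong noise concern It\^o integrals, since the Stratonovich correction is in general a three-body force which does not fit the virial identity. We have also not treated non-reciprocal noise at $\beta=1$, or rates of convergence.

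\appendix

\section{A proof of Lemma \ref{L3.1}}\label{app:A}
Let $w=L^{-1}y$. For the first bound we argue on each coordinate, so we may assume $d=1$ and $w^i>w^j$. We sum the equation $Lw=y$ over $S=\{k:w^k\ge w^i\}$ to get
\[ \sum_{k\in S,\ l\notin S}\phi_{kl}w^{kl}=\sum_{k\in S}y^k. \]
All terms on the left are positive, and one of them is $T^{ij}y$. Hence $|T^{ij}y|\le C|y|$.

Set $E=(y\cdot Ly)^{1/2}$. The second bound is equivalent to
\begin{equation}\label{App-1}
|w^{ij}|\le CE\jb{x^{ij}}^{3\beta/2}.
\end{equation}
We prove this by downward induction on the length of the link. There are at most $n^2$ steps, so the constants stay under control.

Let $s=|x^{ij}|$, and let $S\ni i,j$ be the connected component of $i$ in the graph of links of length at most $s$. Its diameter is at most $ns$. Every link leaving $S$ is longer than $s$, so \eqref{App-1} is already known for it. For the longest link there is no such link, which starts the induction. For $k\in S$ and $l\notin S$, the quantities $\jb{x^{kl}}$ and $\jb{x^{il}}$ are comparable, and
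\[ |\phi_{kl}-\phi_{il}|\le C\jb s\jb{x^{il}}^{-\beta-1}. \]
This follows from the mean value theorem if $|x^{il}|\ge2ns$, and from the upper bound on $\phi$ otherwise.

Let $\bar w$ be the mean of $w$ over $S$, and put $\hat w^k=w^k-\bar w$. We multiply the $k$-th equation by $\hat w^k$ and sum over $k\in S$. Since $\sum_{k\in S}\hat w^k=0$, we obtain
\[ \sum_{\substack{k,k'\in S\\ k<k'}}\phi_{kk'}|w^{kk'}|^2+\sum_{k\in S,\ l\notin S}\phi_{kl}|\hat w^k|^2=w^S\cdot y^S-\sum_{k\in S,\ l\notin S}(\phi_{kl}-\phi_{il})\,\hat w^k\cdot(\bar w-w^l). \]
The left-hand side is at least $c\jb s^{-\beta}|w^S|^2$. On the right-hand side, $|y^S|\le CE\jb s^{\beta/2}$, and the induction hypothesis gives $|\bar w-w^l|\le CE\jb{x^{il}}^{3\beta/2}$. Therefore
\[ \jb s^{-\beta}|w^S|\le CE\Big(\jb s^{\beta/2}+\sum_{l\notin S}\jb s\jb{x^{il}}^{\beta/2-1}\Big)\le CE\jb s^{\beta/2}, \]
which proves \eqref{App-1}. \qed

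\section{A proof of Proposition \ref{P2.1}}\label{app:B}
Here we return to the normalization of \eqref{B-1}, and we take $\sum_iv_0^i=0$.

\vspace{0.1cm}

\noindent(1) Let $N=2$ and let the motion take place on a line. Then $v^{12}+\Phi(x^{12})$ is conserved, and $\Phi$ is bounded. If $v_0^{12}>2\sup|\Phi|$, then $v^{12}$ stays away from zero.

\vspace{0.1cm}

\noindent(2) Take $g^{ij}dW=q(x^{ij})v^{ji}dW^{ij}$, where the $W^{ij}=W^{ji}$ are independent for $i<j$. Then
\[ d|v|^2=\frac2{N^2}\sum_{i<j}(q^2-N\phi)(x^{ij})\,|v^{ij}|^2dt+dM \]
for a martingale $M$, and the drift is nonnegative. For $d\ge2$, let $J_{kl}=e_k\otimes e_l-e_l\otimes e_k$ and take instead
\[ g^{ij}dW=\frac{q(x^{ij})}{\sqrt{d-1}}\sum_{k<l}J_{kl}v^{ji}\,dW^{ij,kl}, \]
with $W^{ij,kl}=W^{ji,kl}$ and otherwise independent Brownian motions. Since $\sum_{k<l}|J_{kl}u|^2=(d-1)|u|^2$, the drift is unchanged. Since $u\cdot J_{kl}u=0$, we now have $M=0$.

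\vspace{0.1cm}

\noindent(3) Let $\mathsf B$ be an $N\times N$ matrix of independent Brownian motions. Set
\[ \mathsf S=\frac1{\sqrt2}\,\Pi(\mathsf B+\mathsf B^{\top})\Pi,\qquad\varsigma(x)=\frac1{2N}\min_{i,j}q(x^{ij}). \]
The matrix $\mathsf S$ is symmetric with zero row sums, and its entries have variance at most $2t$. Hence $g^{ij}dW=N\varsigma\,v^{ji}d\mathsf S_{ij}$ is a reciprocal noise satisfying \eqref{B-2}, and the noise term in \eqref{B-1} equals $\varsigma\,d\mathsf S\,v$. Its covariance is $\varsigma^2(|v|^2\Pi+v\otimes v)dt$.

The equation for $v$ is linear with bounded coefficients, so $v$ never vanishes. Since $\phi\le1$, It\^o's formula gives
\[ d\log|v|\ge\Big(\frac{N-4}2\varsigma^2-1\Big)dt+\sqrt2\,\varsigma\,dw \]
for a scalar Brownian motion $w$. When the diameter is at most $\ell$, we have $\varsigma\ge2$, so the drift is at least $1$. As $\varsigma$ is bounded, the martingale term is $o(t)$ almost surely. This proves the exponential growth. The last assertion follows from Theorem \ref{T2.1}. \qed

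\begin{thebibliography}{99}

\bibitem{A-H} Ahn, S. and Ha, S.-Y.: \textit{Stochastic flocking dynamics of the Cucker-Smale model with multiplicative white noises.} J. Math. Phys. {\bf 51} (2010), 103301.

\bibitem{C-F-R-T} Carrillo, J. A., Fornasier, M., Rosado, J. and Toscani, G.: \textit{Asymptotic flocking dynamics for the kinetic Cucker-Smale model.} SIAM J. Math. Anal. {\bf 42} (2010), 218-236.

\bibitem{C-D-P} Cattiaux, P., Delebecque, F. and P\'ed\`eches, L.: \textit{Stochastic Cucker-Smale models: old and new.} Ann. Appl. Probab. {\bf 28} (2018), 3239-3286.

\bibitem{C-S2} Choi, Y.-P. and Salem, S.: \textit{Cucker-Smale flocking particles with multiplicative noises: stochastic mean-field limit and phase transition.} Kinet. Relat. Models {\bf 12} (2019), 573-592.

\bibitem{C-S} Cucker, F. and Smale, S.: \textit{Emergent behavior in flocks.} IEEE Trans. Automat. Control {\bf 52} (2007), 852-862.

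\bibitem{D-M} Dellacherie, C. and Meyer, P.-A.: \textit{Probabilities and Potential B.} North-Holland, 1982.

\bibitem{D-S} Dietert, H. and Shvydkoy, R.: \textit{On Cucker-Smale dynamical systems with degenerate communication.} Anal. Appl. {\bf 19} (2021), 551-573.

\bibitem{E-H-S} Erban, R., Haskovec, J. and Sun, Y.: \textit{A Cucker-Smale model with noise and delay.} SIAM J. Appl. Math. {\bf 76} (2016), 1535-1557.

\bibitem{Gr} Graf, G. M.: \textit{Asymptotic completeness for $N$-body short-range quantum systems: a new proof.} Comm. Math. Phys. {\bf 132} (1990), 73-101.

\bibitem{H-J-R} Ha, S.-Y., Jung, J. and R\"ockner, M.: \textit{Collective stochastic dynamics of the Cucker-Smale ensemble under uncertain communication.} arXiv:1903.07771.

\bibitem{H-K-P-Z} Ha, S.-Y., Kim, J., Park, J. and Zhang, X.: \textit{Complete cluster predictability of the Cucker-Smale flocking model on the real line.} Arch. Ration. Mech. Anal. {\bf 231} (2019), 319-365.

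\bibitem{H-L} Ha, S.-Y. and Liu, J.-G.: \textit{A simple proof of the Cucker-Smale flocking dynamics and mean-field limit.} Commun. Math. Sci. {\bf 7} (2009), 297-325.

\bibitem{H-T} Ha, S.-Y. and Tadmor, E.: \textit{From particle to kinetic and hydrodynamic descriptions of flocking.} Kinet. Relat. Models {\bf 1} (2008), 415-435.

\bibitem{H-W} Ha, S.-Y. and Wang, X.: \textit{On the weak flocking of the kinetic Cucker-Smale model in a fully non-compact support setting.} arXiv:2507.07493.

\bibitem{H-W-W-Z} Ha, S.-Y., Wang, X., Wu, C. and Zeng, F.: \textit{Quantitative flocking of Cucker-Smale flocks under time-delay and noise.} arXiv:2611.16613.

\bibitem{H-M-V-W} Hottovy, S., McDaniel, A., Volpe, G. and Wehr, J.: \textit{The Smoluchowski-Kramers limit of stochastic differential equations with arbitrary state-dependent friction.} Comm. Math. Phys. {\bf 336} (2015), 1259-1283.

\bibitem{H-Z} Huang, Q. and Zhang, X.: \textit{On the stochastic singular Cucker-Smale model: well-posedness, collision-avoidance and flocking.} arXiv:2012.08242.

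\bibitem{Ro} Rosello, A.: \textit{Weak and strong mean-field limits for stochastic Cucker-Smale particle systems.} arXiv:1905.02499.

\bibitem{T-L-Y} Ton, T. V., Linh, N. T. H. and Yagi, A.: \textit{Flocking and non-flocking behavior in a stochastic Cucker-Smale system.} arXiv:1508.05649.

\end{thebibliography}
\end{document}
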